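\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{Hyperbolic complete monotonicity of the Hartman--Watson density and of the KPZ equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
We study the shape of the laws of exponential functionals of Brownian motion at a fixed time. We represent the Hartman--Watson density as a limit of integrals with positive integrands, and deduce that the integral of geometric Brownian motion has a hyperbolically completely monotone (HCM) density for every time and drift. We then prove the multivariate HCM property for all finite-dimensional distributions of the log-gamma, O'Connell--Yor and exponentiated KPZ line ensembles. In particular, if $h(t,x)$ is the narrow wedge solution of the KPZ equation, then its density extends to a zero-free holomorphic function on the strip $|\mathrm{Im}\,y|<\pi$, and $e^{qh(t,x)}$ is infinitely divisible whenever $|q|\ge1$.
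\end{abstract}

\section{Introduction}\label{s:intro}

Given a standard real Brownian motion $B$ and $\mu\in\R$, consider the functional
\[
 A^{(\mu)}_t:=\int_0^t e^{2(B_s+\mu s)}\,ds,\quad t>0,
\]
abbreviated to $A_t$ if $\mu=0$. Its law is needed for pricing Asian options, and it also arises in disordered systems and in hyperbolic geometry; see \cite{my}. By Yor \cite{yor92},
\begin{equation}\label{e:joint}
 \pr(B_t\in dx,\,A_t\in dv)=\frac1v\exp\left(-\frac{1+e^{2x}}{2v}\right)\Theta(e^x/v,t)\,dx\,dv,
\end{equation}
where $\Theta(r,\cdot)$ is the unnormalized density of the Hartman--Watson law \cite{hw}. The Cameron--Martin theorem then gives
\begin{equation}\label{e:Alaw}
 \frac{\pr(A^{(\mu)}_t\in dv)}{dv}=v^{\mu-1}\exp\left(-\frac1{2v}-\frac{\mu^2t}2\right)\int_0^\infty dr\,r^{\mu-1}e^{-vr^2/2}\,\Theta(r,t),
\end{equation}
and integration of \eqref{e:joint} in $v$ gives
\begin{equation}\label{e:LT}
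 \int_0^\infty\frac{dr}r\,e^{-r\cosh x}\,\Theta(r,t)=g_t(x):=\frac{e^{-x^2/(2t)}}{\sqrt{2\pi t}},\quad x\in\R.
\end{equation}
The function $\Theta$ is continuous, and it has the representations
\begin{align}
 \Theta(r,t)&=\frac r{2\pi}e^{\pi^2/(2t)}\,\ex\left[e^{-r\cosh B_t}\sinh B_t\sin\frac{\pi B_t}t\right]\label{e:yor}\\
 &=\frac r{\pi}e^{\pi^2/(8t)}\,\ex\left[\cosh B_t\cos(r\sinh B_t)\cos\frac{\pi B_t}{2t}\right],\notag
\end{align}
due to Yor \cite{yor80} and Hariya \cite{har}, respectively. The integrands oscillate, as do those in Dufresne's formulae \cite{duf} for the law of $A^{(\mu)}_t$, and even the positivity of the densities cannot be read off from them. Information about shape has come mostly from asymptotic analysis \cite{bry,ger,pir}. We show here that, at every time, these densities belong to one very rigid class, and that the same is true of their higher-order analogues up to the KPZ equation.

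Following Bondesson \cite{bon92}, a function $f:(0,\infty)\to(0,\infty)$ is called \emph{hyperbolically completely monotone} (HCM) if, for each $u>0$, the product $f(uv)f(u/v)$ is a completely monotone function of $v+1/v$. A positive random variable is called HCM if it has an HCM density. Gamma and lognormal variables are examples. Bosch and Simon \cite{bs} showed that positive stable variables are HCM exactly when their index is at most $1/2$.

\begin{thm}\label{t:one}
For every $t>0$, the function $r\mapsto e^r\Theta(r,t)$ is HCM. For all $\mu,x\in\R$, the law of $A^{(\mu)}_t$ and the conditional law of $A_t$ given $B_t=x$ have HCM densities.
\end{thm}

The proof rests on a representation free of cancellations. Let $\beta^1,\beta^2,\ldots$ be independent standard Brownian motions. For $x\in\R$ and $t>0$, put
\[
 T_j(a):=\inf\left\{s\ge0;\ \beta^j_s+2s\cosh\frac x{2^j}=\frac a2\right\},\qquad u_n:=\frac{2^nx}{t\sinh(x/2^n)},
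\]
where $a\ge0$, and $u_n:=4^n/t$ if $x=0$. Each $T_j(a)$, $a>0$, is an inverse Gaussian variable.

\begin{prop}\label{p:rep}
Let $R_n:=T_1\circ\cdots\circ T_n(u_n)$. For every $1$-Lipschitz function $F$,
\begin{equation}\label{e:rate}
 \Bigl|\ex[F(R_n)]-\ex\bigl[F(e^{B_t}/A_t)\bigm|B_t=x\bigr]\Bigr|\le 2^{-n}u_0\sqrt{t/3}.
\end{equation}
Moreover, for all $r,t>0$, with $r_0=r$ and $r_n=4^n/t$,
\begin{equation}\label{e:rep}
 \Theta(r,t)=\frac{re^r}{\sqrt{2\pi t}}\lim_{n\to\infty}\int_{(0,\infty)^{n-1}}dr_1\cdots dr_{n-1}\prod_{j=1}^n\frac{r_j}{\sqrt{8\pi r_{j-1}^3}}\exp\left\{-\frac{(r_j-4r_{j-1})^2}{8r_{j-1}}\right\}.
\end{equation}
\end{prop}

We turn to the higher-order functionals. In each of the three models below, a family $Z_1,Z_2,\ldots$ of partition functions is given, and we set
\[
 L(d,\cdot):=Z_d(\cdot)/Z_{d-1}(\cdot),\qquad Z_0:=1.
\]

\medskip\noindent
(a) \emph{The log-gamma polymer} \cite{sep,cosz}. Fix $N\in\N$. Let $w_{ij}$, $1\le i\le N$, $j\ge1$, be independent, with $1/w_{ij}$ a standard gamma variable of shape $\gamma_i+\gamma'_j>0$. For integers $1\le d\le N\wedge\ell$, let $Z_d(\ell)$ be the sum, over $d$-tuples of disjoint directed lattice paths from $(1,1),\ldots,(d,1)$ to $(N-d+1,\ell),\ldots,(N,\ell)$, of the product of the weights they cover.

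\medskip\noindent
(b) \emph{The O'Connell--Yor polymer} \cite{oy,oc}. Let $B^1,\ldots,B^N$ be independent standard Brownian motions. For $1\le d\le N$ and $s>0$, let
\begin{equation}\label{e:OY}
 Z_d(s):=\int\exp\left\{\sum_{a=1}^d\sum_{b=0}^{N-d}\bigl(B^{a+b}_{s_{a,b+1}}-B^{a+b}_{s_{a,b}}\bigr)\right\}\prod_{a=1}^d\prod_{b=1}^{N-d}ds_{a,b}.
\end{equation}
The domain of integration is given by $0=s_{a,0}<s_{a,1}<\cdots<s_{a,N-d+1}=s$ and by $s_{a+1,b}<s_{a,b}$ for $a<d$, $1\le b\le N-d$.

\medskip\noindent
(c) \emph{The KPZ equation.} Let $\cZ_1$ solve the stochastic heat equation
\[
 \partial_t\cZ_1=\tfrac12\partial_x^2\cZ_1+\cZ_1\dot W,\qquad\cZ_1(0,\cdot)=\delta_0,
\]
where $\dot W$ is space-time white noise. Then $h:=\log\cZ_1$ is the narrow wedge solution of the KPZ equation. Let $\cZ_d$, $d\ge2$, be the multi-layer extension of $\cZ_1$ due to O'Connell and Warren \cite{ow}, in which $d$ non-intersecting Brownian bridges replace a single one. Fix $t>0$ and put $Z_d(x):=\cZ_d(t,x)$, $x\in\R$. Up to additive constants, the curves $\log L(d,\cdot)$ form the KPZ line ensemble of Corwin and Hammond \cite{ch,nica}.

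\medskip
For $N=2$, the ratio $L(1,2t)/L(2,2t)$ in (b) has the law of $4(A_t/e^{B_t})^2$, so that $\Theta$ governs the first nontrivial case. Model (c) arises from (b) as $N\to\infty$.

Let $\cH_k$ be the set of strictly positive probability densities $p$ on $\R^k$ with the following property. For each $m\in\R^k$, there is a measure $\nu_m$ on $[0,\infty)^{k(k+1)/2}$ such that
\begin{equation}\label{e:Hk}
 p(m+\vp)\,p(m-\vp)=\int\nu_m(dW)\exp\Bigl\{-\sum_{0\le i<j\le k}W_{ij}\cosh(\vp_i-\vp_j)\Bigr\}
\end{equation}
for all $\vp\in\R^k$, where $\vp_0:=0$. We call a positive random vector $(X_1,\ldots,X_k)$ HCM if $(\log X_1,\ldots,\log X_k)$ has a density in $\cH_k$. This is Bondesson's multivariate HCM property \cite{bon09,sjo}, written in logarithmic variables. For $k=1$ it agrees with the previous definition by Bernstein's theorem. The following is our main result.

\begin{thm}\label{t:main}
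In each of the models {\rm(a)}, {\rm(b)} and {\rm(c)}, let $z_0,z_1,\ldots,z_k$ be distinct points of the index set of $L$. Then the vectors
\[
 \bigl(L(z_1),\ldots,L(z_k)\bigr)\quad\text{and}\quad\left(\frac{L(z_1)}{L(z_0)},\ldots,\frac{L(z_k)}{L(z_0)}\right)
\]
are HCM. In particular, $e^{h(t,x)}$ and $e^{h(t,x)-h(t,x')}$ are HCM for all $t>0$ and $x\ne x'$.
\end{thm}

\begin{rem}
(1) The closest earlier results known to us concern the larger class of generalized gamma convolutions (GGC), which are the weak limits of sums of independent gamma variables. Bondesson \cite{bon15} proved that this class is closed under independent products. Applied to Riemann sums, his theorem shows that $A^{(\mu)}_t$ is a GGC, and by Wang and Yin \cite{wy} so is $(A^{(\mu)}_t)^q$ for $q\ge1$. These results give neither negative powers nor the properties of the density in Proposition~\ref{p:cons} below. The HCM property is not preserved by sums, and Section~\ref{s:further} shows that it already fails for a $2\times2$ polymer with lognormal weights, whose partition function is a GGC.

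\noindent(2) The proof of Theorem~\ref{t:main} brings together two known tools. One is Bondesson's hyperbolic change of variables, and the other is the volume preserving property of the geometric RSK correspondence, proved by O'Connell, Sepp\"al\"ainen and Zygouras \cite{osz}. Log-concavity alone would follow from the latter and Pr\'ekopa's theorem; see \cite{bk} for arguments of that kind applied to the Tracy--Widom laws.
\end{rem}

The next two propositions spell out what the theorems give, by means of Bondesson's theory. Put
\[
 \kappa(y,\xi):=\frac{1+\cosh\xi}{1+\cosh(y-\xi)}\quad(\xi\in\R),\qquad\kappa(y,\pm\infty):=e^{\pm y}.
\]

\begin{prop}\label{p:cons}
Let $X$ be $A^{(\mu)}_t$, or $A_t$ conditioned on $B_t$, or a coordinate of one of the vectors in Theorem~\ref{t:main}, possibly conditioned on the other coordinates. Write the density of $\log X$ as $e^{-\psi}$.

\noindent{\rm(i)} There is a nonzero finite measure $\sigma$ on $[-\infty,\infty]$ such that
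\begin{equation}\label{e:psi}
 \psi''(y)=\int_{[-\infty,\infty]}\kappa(y,\xi)\,\sigma(d\xi),\quad y\in\R.
\end{equation}
Hence $\psi''>0$ and $|\psi'''|\le\psi''$, and the density of $\log X$ extends to a zero-free holomorphic function on the strip $|\mathrm{Im}\,y|<\pi$.

\noindent{\rm(ii)} For every real $q$ with $|q|\ge1$, the variable $X^q$ is a GGC, and so is self-decomposable and infinitely divisible.
\end{prop}

For instance, $1/A^{(\mu)}_t$ and the reciprocal $1/\cZ_1(t,x)$ of the solution of the stochastic heat equation are infinitely divisible. The width of the strip in (i) does not depend on any parameter, which has a consequence for large deviations.

\begin{prop}\label{p:ldp}
Let $X_n$ be HCM variables and let $p_n$ be the density of $\log X_n$. Suppose that $\log X_n$ satisfies a large deviation principle with speed $a_n\to\infty$ and a rate function $I$ that is finite on some open interval. Then $I$ is finite and real analytic on $\R$, and $-a_n^{-1}\log p_n\to I$ locally uniformly, together with all derivatives.
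\end{prop}

Singularities of rate functions in the weak noise regime are known in physics as dynamical phase transitions. One was found for the KPZ equation with Brownian initial data in \cite{jkm}. Proposition~\ref{p:ldp} excludes them for every variable in Proposition~\ref{p:cons}, without solving any variational problem.

The paper is arranged as follows. Section~\ref{s:one} treats the Hartman--Watson density. Theorem~\ref{t:main} is proved in Section~\ref{s:main}, which is independent of Section~\ref{s:one}. Section~\ref{s:props} contains the proofs of Propositions~\ref{p:cons} and~\ref{p:ldp}, and Section~\ref{s:further} discusses sharpness.

\section{Proofs of Proposition~\ref{p:rep} and Theorem~\ref{t:one}}\label{s:one}

We use the following facts from \cite[Chapter~5]{bon92}.

\medskip\noindent
(H1) The functions $cr^\gamma e^{-br}$, with $c>0$, $b\ge0$ and $\gamma\in\R$, are HCM. The class is closed under products, under positive pointwise limits, and under $f(r)\mapsto f(cr^\alpha)$ for $c>0$ and $|\alpha|\le1$.

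\smallskip\noindent
(H2) If the Laplace transform of an HCM function is finite on $(0,\infty)$, then it is HCM.

\smallskip\noindent
(H3) Every HCM random variable is a GGC.

\smallskip\noindent
(H4) Every HCM function has the form $cr^\gamma f_1(r)f_2(1/r)$, where
\[
 f_j(r)=\exp\left\{-b_jr-\int_{[1,\infty)}\log\frac{r+\eta}{1+\eta}\,\Gamma_j(d\eta)\right\},
\]
$b_j\ge0$, and $\Gamma_j$ is a measure with $\int\eta^{-1}\Gamma_j(d\eta)<\infty$.

\medskip
By \eqref{e:joint}, the conditional density of $e^{B_t}/A_t$ given $B_t=x$ is
\begin{equation}\label{e:q}
 q_{x,t}(r):=\frac{e^{-r\cosh x}\,\Theta(r,t)}{r\,g_t(x)},\quad r>0.
\end{equation}
For $\lambda\ge0$, let $y\ge|x|$ solve $\cosh y=\cosh x+\lambda$. Then \eqref{e:LT} reads
\begin{equation}\label{e:qLT}
 \int_0^\infty dr\,e^{-\lambda r}q_{x,t}(r)=\exp\left(-\frac{y^2-x^2}{2t}\right).
\end{equation}
Let
\[
 P_x(u,r):=\frac u{\sqrt{8\pi r^3}}\exp\left\{-\frac{(u-4r\cosh(x/2))^2}{8r}\right\},\quad u,r>0.
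\]
This is the density of $T_1(u)$. More generally, $T_j(u)$ has density $P_{x/2^{j-1}}(u,\cdot)$.

\begin{lem}\label{l:dup}
For all $x\in\R$ and $r,t>0$,
\begin{equation}\label{e:dupq}
 q_{x,t}(r)=\int_0^\infty du\,q_{x/2,t/4}(u)\,P_x(u,r).
\end{equation}
\end{lem}

\begin{proof}
With $\lambda$ and $y$ as above, we have $4\cosh^2(x/2)+2\lambda=4\cosh^2(y/2)$. The usual formula for the hitting times of a Brownian motion with drift therefore gives
\[
 \ex\bigl[e^{-\lambda T_1(u)}\bigr]=\exp\bigl\{-u\bigl(\cosh(y/2)-\cosh(x/2)\bigr)\bigr\}.
\]
Integrate this against $q_{x/2,t/4}(u)\,du$. By \eqref{e:qLT} at $(x/2,t/4)$, the result is $\exp\{-(y^2-x^2)/(2t)\}$. So the two sides of \eqref{e:dupq} have the same Laplace transform. Both are continuous in $r$, because $P_x(u,r)$ is bounded uniformly in $u$ for $r$ in a compact subset of $(0,\infty)$.
\end{proof}

\begin{rem}
In terms of $\Theta$, the lemma is the duplication formula
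\begin{equation}\label{e:dup}
 \Theta(r,t)=\frac{e^{-r}}{4\sqrt{2\pi r}}\int_0^\infty du\,e^{-u^2/(8r)}\,\Theta(u,t/4).
\end{equation}
This identity is implicit in earlier work. It results from comparing \eqref{e:Alaw} for $\mu=1$ with the formula for the law of $A^{(1)}_t$ in \cite{duf} and \cite[Section~4]{har}, and then using \eqref{e:yor}. What matters here is that it can be iterated.
\end{rem}

\begin{proof}[Proof of Proposition~\ref{p:rep}]
Differentiating the logarithm of \eqref{e:qLT} at $\lambda=0$ shows that $q_{x,t}$ has mean $x/(t\sinh x)$ and variance $(x\cosh x-\sinh x)/(t\sinh^3x)$, both understood as limits if $x=0$. The variance divided by the squared mean is
\[
 t\,\frac{x\coth x-1}{x^2}\le\frac t3.
\]
Let $U_n$ have density $q_{x/2^n,t/4^n}$ and be independent of the $\beta^j$. It follows that
\[
 \ex[U_n]=u_n,\qquad\ex|U_n-u_n|\le u_n2^{-n}\sqrt{t/3}.
\]
Put $S_n:=T_1\circ\cdots\circ T_n$. By $n$ applications of Lemma~\ref{l:dup}, $S_n(U_n)$ has density $q_{x,t}$. Since
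\[
 \ex[T_j(a)]=\frac a{4\cosh(x/2^j)}=\frac{u_{j-1}}{u_j}\,a,
\]
we have $\ex[S_n(a)]=au_0/u_n$. As $S_n$ is nondecreasing,
\[
 \ex|S_n(U_n)-S_n(u_n)|=\frac{u_0}{u_n}\,\ex|U_n-u_n|\le2^{-n}u_0\sqrt{t/3},
\]
which proves \eqref{e:rate}.

Now let $x=0$. The integral in \eqref{e:rep} is the density $\rho_n(r)$ of $R_n$, and for $n\ge2$,
\[
 \rho_n(r)=\ex\bigl[P_0\bigl(T_2\circ\cdots\circ T_n(u_n),r\bigr)\bigr].
\]
By \eqref{e:rate} with $t/4$ in place of $t$, the law of $T_2\circ\cdots\circ T_n(u_n)$ converges weakly to $q_{0,t/4}(u)\,du$. The function $P_0(\cdot,r)$ is bounded and continuous, so Lemma~\ref{l:dup} gives $\rho_n(r)\to q_{0,t}(r)$ for every $r>0$. In view of \eqref{e:q}, this is \eqref{e:rep}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:one}]
Call a probability density $f$ on $(0,\infty)$ admissible if $e^{2r}f(r)$ is HCM. We have
\[
 e^{2r}P_0(u,r)=\frac{ue^u}{\sqrt{8\pi}}\,r^{-3/2}e^{-u^2/(8r)},
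\]
so $P_0(u,\cdot)$ is admissible by (H1). Suppose that $f$ is admissible. Then $F(u):=e^uf(u)$ is HCM, and so is $F(\sqrt u)$. Moreover,
\[
 e^{2r}\int_0^\infty du\,f(u)P_0(u,r)=\frac{r^{-3/2}}{\sqrt{32\pi}}\int_0^\infty dv\,F(\sqrt v)\,e^{-v/(8r)}.
\]
The left-hand side is finite, and the right-hand side is HCM by (H2) and (H1). Thus the kernel $P_0$ preserves admissibility, and every $\rho_n$ is admissible. The limit $q_{0,t}$ is strictly positive by \eqref{e:dupq}, hence admissible too. By \eqref{e:q}, $e^r\Theta(r,t)$ is HCM.

Multiplication by $e^{-r(1+\cosh x)}/r$ shows that $q_{x,t}$ is HCM. By (H1), so is the conditional density of $A_t$ given $B_t=x$. Finally, the integral in \eqref{e:Alaw} equals
\[
 \frac12\int_0^\infty du\,u^{\mu/2-1}\,\Theta(\sqrt u,t)\,e^{-vu/2}.
\]
It is finite for almost every $v$, and hence for every $v>0$ by monotonicity. It is therefore HCM in $v$ by (H1) and (H2). The remaining factor in \eqref{e:Alaw} is HCM by (H1).
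\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

We first give a supply of densities in $\cH_k$ and show that $\cH_k$ is closed under weak limits. We then treat the three models in turn. Note that $\cH_k$ is invariant under translations, so the coordinates of an HCM vector may be multiplied by positive constants.

\subsection{Two lemmas}

Let $V$ be a finite set. Given $c_{ij}\ge0$ and $\theta_i\in\R$ with $\sum_{i\in V}\theta_i=0$, put
\begin{equation}\label{e:H}
 H(y):=\sum_{i\ne j}c_{ij}e^{y_i-y_j}-\sum_i\theta_iy_i,\quad y\in\R^V.
\end{equation}
The function $H$ is unchanged when a constant is added to all coordinates. We say that a random vector $Y\in\R^V$ has energy $H$ if, for some $o\in V$, the differences $(Y_i-Y_o)_{i\ne o}$ have a density proportional to $e^{-H(y)}|_{y_o=0}$. The same then holds for every $o$, since a change of $o$ is a linear map of determinant $\pm1$.

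The next lemma is a form of Bondesson's observation that the multivariate HCM property passes to marginals. We include a proof.

\begin{lem}\label{l:marg}
If $Y$ has energy \eqref{e:H} and $v_0,\ldots,v_k\in V$ are distinct, then $(Y_{v_1}-Y_{v_0},\ldots,Y_{v_k}-Y_{v_0})$ has a density in $\cH_k$.
\end{lem}

\begin{proof}
Let $V':=V\setminus\{v_0,\ldots,v_k\}$. A version of the density is
\[
 p(y_{v_1},\ldots,y_{v_k})=C\int_{\R^{V'}}e^{-H(y)}\prod_{i\in V'}dy_i,\qquad y_{v_0}=0,
\]
with values in $(0,\infty]$. All integrands below are nonnegative, so the order of integration is immaterial.

Write $p(m+\vp)p(m-\vp)$ as a double integral. For $i\in V'$, express the two integration variables as $m_i+\vp_i$ and $m_i-\vp_i$. This extends $m$ and $\vp$ to vectors $\bar m,\bar\vp\in\R^V$ that vanish at $v_0$, and
\[
 H(\bar m+\bar\vp)+H(\bar m-\bar\vp)=\sum_{\{i,j\}}J_{ij}\cosh(\bar\vp_i-\bar\vp_j)-2\sum_i\theta_i\bar m_i,
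\]
where $J_{ij}:=2c_{ij}e^{\bar m_i-\bar m_j}+2c_{ji}e^{\bar m_j-\bar m_i}\ge0$. Therefore $p(m+\vp)p(m-\vp)$ is a mixture, with a positive mixing measure that does not depend on $\vp$, of the integrals
\begin{equation}\label{e:mix}
 \int_{\R^{V'}}\exp\Bigl\{-\sum_{\{i,j\}}J_{ij}\cosh(\bar\vp_i-\bar\vp_j)\Bigr\}\prod_{i\in V'}d\bar\vp_i.
\end{equation}

For $J_j\ge0$ and $\phi_j\in\R$, we have the identity
\begin{equation}\label{e:star}
 \begin{split}
 &\int_\R d\phi\,\exp\Bigl\{-\sum_jJ_j\cosh(\phi-\phi_j)\Bigr\}\\
 &\quad=\int_0^\infty\frac{d\tau}\tau\exp\Bigl\{-\frac1{2\tau}-\frac\tau2\sum_jJ_j^2-\tau\sum_{j<l}J_jJ_l\cosh(\phi_j-\phi_l)\Bigr\}.
 \end{split}
\end{equation}
Indeed, put $Q_\pm:=\sum_jJ_je^{\pm\phi_j}$. The exponent on the left is $-(e^\phi Q_-+e^{-\phi}Q_+)/2$, and the substitution $e^\phi=\tau Q_+$ turns it into $-(\tau Q_+Q_-+1/\tau)/2$. Expanding $Q_+Q_-$ gives \eqref{e:star}. If all $J_j$ vanish, both sides are infinite.

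By \eqref{e:star}, integrating out one variable in \eqref{e:mix} produces a positive mixture of expressions of the same form with one vertex fewer. After all of $V'$ has been removed, we obtain \eqref{e:Hk} as an identity in $(0,\infty]$. In particular,
\begin{equation}\label{e:mid}
 p(m+\vp)\,p(m-\vp)\le p(m)^2.
\end{equation}
If $p(m_0)=\infty$ for some $m_0$, then $p(m)^2\ge p(m_0)p(2m-m_0)=\infty$ for all $m$, which is impossible for a probability density. So $p$ is finite and belongs to $\cH_k$.
\end{proof}

\begin{lem}\label{l:limit}
If laws with densities $p_n\in\cH_k$ converge weakly to an absolutely continuous law, then the limit has a density in $\cH_k$.
\end{lem}

\begin{proof}
Each $p_n$ satisfies \eqref{e:mid}. Thus $\log p_n$ is finite, measurable and midpoint concave, and hence concave. By \cite[Proposition~2]{cs}, a density that is a weak limit of log-concave densities has a log-concave version $p$, and $p_n\to p$ almost everywhere. Let $O$ be the interior of $\{p>0\}$. The function $p$ is continuous on $O$. Concave functions that converge on a dense subset of $O$ converge throughout $O$ \cite[Theorem~10.8]{roc}, so $p_n\to p$ everywhere on $O$.

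Fix $m\in O$. Multiply the measure representing $p_n$ at $m$ by $e^{-|W|}$, where $|W|:=\sum_{i<j}W_{ij}$. This gives a measure $\tilde\nu_n$ of total mass $p_n(m)^2$ such that
\begin{equation}\label{e:tilde}
 p_n(m+\vp)\,p_n(m-\vp)=\int\tilde\nu_n(dW)\exp\Bigl\{-\sum_{i<j}W_{ij}\bigl(\cosh(\vp_i-\vp_j)-1\bigr)\Bigr\}.
\end{equation}
Take $\vp=(\ve,2\ve,\ldots,k\ve)$, with $\ve>0$ so small that $m\pm\vp\in O$. Then $\cosh(\vp_i-\vp_j)-1\ge\ve^2/2$ for all $0\le i<j\le k$, so
\[
 (1-e^{-1})\limsup_{n\to\infty}\tilde\nu_n\bigl(|W|\ge2/\ve^2\bigr)\le p(m)^2-p(m+\vp)\,p(m-\vp).
\]
The right-hand side tends to $0$ with $\ve$. Hence $(\tilde\nu_n)$ is tight, and a subsequence converges weakly to a measure $\tilde\nu$ of mass $p(m)^2>0$.

Along this subsequence, the right-hand side of \eqref{e:tilde} has a strictly positive limit for every $\vp$. The left-hand side tends to $p(m+\vp)p(m-\vp)$ for almost every $\vp$. So $p>0$ almost everywhere, and $O=\R^k$ by convexity. We may now pass to the limit in \eqref{e:tilde} for every $\vp$. This gives \eqref{e:Hk} with $\nu_m=e^{|W|}\tilde\nu$, and $m\in\R^k$ was arbitrary.
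\end{proof}

\subsection{The log-gamma polymer}

Choose $M$ at least as large as all the column indices in $z_0,\ldots,z_k$. The geometric RSK correspondence maps $(w_{ij})_{i\le N,\,j\le M}$ to a positive array $(t_{ij})_{i\le N,\,j\le M}$. We need two of its properties, both from \cite[Section~3]{osz}.

First, for $\ell\le M$ and $d\le N\wedge\ell$,
\begin{equation}\label{e:greene}
 t_{N,\ell}\,t_{N-1,\ell-1}\cdots t_{N-d+1,\ell-d+1}=Z_d(\ell).
\end{equation}
In \cite{osz} the paths run from $(1,1),\ldots,(1,d)$ to $(N,\ell-d+1),\ldots,(N,\ell)$. This gives the same sum as our convention, because in both cases the paths are forced to fill the corners $\{i+j\le d+1\}$ and $\{i+j\ge N+\ell-d+1\}$.

Second, by \cite[Corollary~3.3]{osz}, the variables $Y_{ij}:=\log t_{ij}$ have a joint density proportional to
\begin{equation}\label{e:rsk}
 \exp\Bigl\{\sum_{i,j}\theta_{ij}y_{ij}-e^{-y_{11}}-\sum_{i\ge2,\,j\ge1}e^{y_{i-1,j}-y_{ij}}-\sum_{i\ge1,\,j\ge2}e^{y_{i,j-1}-y_{ij}}\Bigr\},
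\end{equation}
where the real constants $\theta_{ij}$ depend only on the parameters $\gamma$ and $\gamma'$.

Add to the rectangle a vertex $*$, and set $Y_*:=0$ and $\theta_*:=-\sum_{i,j}\theta_{ij}$. On writing $e^{-y_{11}}$ as $e^{y_*-y_{11}}$, we see from \eqref{e:rsk} that $Y$ has an energy of the form \eqref{e:H}. By \eqref{e:greene},
\[
 \log L(d,\ell)=Y_{N-d+1,\ell-d+1},
\]
and distinct pairs $(d,\ell)$ correspond to distinct vertices. Let $v_1,\ldots,v_k$ be the vertices corresponding to $z_1,\ldots,z_k$. Lemma~\ref{l:marg} with $v_0=*$ shows that the first vector in Theorem~\ref{t:main} is HCM. With $v_0$ the vertex corresponding to $z_0$, it shows that the second is HCM. This settles case (a).

\subsection{The O'Connell--Yor polymer}

We recall the passage from (a) to (b); compare \cite{cosz}. In model (a), let all shape parameters equal $n$, and put $\omega_{ij}:=\log w_{ij}-\ex[\log w_{ij}]$. The second and fourth cumulants of $\omega_{ij}$ are $n^{-1}+O(n^{-2})$ and $O(n^{-3})$. By Donsker's theorem for triangular arrays, the processes
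\[
 S^i_n(s):=\sum_{j\le ns}\omega_{ij},\quad1\le i\le N,
\]
converge jointly in law to $B^1,\ldots,B^N$. By Skorokhod's theorem, we may assume that the convergence is almost sure and locally uniform.

Let $\tilde Z_d(\ell)$ be the partition function with weights $e^{\omega_{ij}}$. It is a deterministic multiple of $Z_d(\ell)$, since every $d$-tuple of paths covers $d(N-d+\ell)$ sites. Encode a $d$-tuple by the columns $j_{a,b}$ in which the $a$th path passes from row $a+b-1$ to row $a+b$. The constraints are
\[
 1=j_{a,0}\le j_{a,1}\le\cdots\le j_{a,N-d+1}=\ell,\qquad j_{a+1,b}<j_{a,b}\quad(a<d,\ 1\le b\le N-d),
\]
and the weight of the $d$-tuple is
\[
 \exp\left\{\sum_{a=1}^d\sum_{b=0}^{N-d}\left(S_n^{a+b}\Bigl(\frac{j_{a,b+1}}n\Bigr)-S_n^{a+b}\Bigl(\frac{j_{a,b}-1}n\Bigr)\right)\right\}.
\]
Thus $n^{-d(N-d)}\tilde Z_d(\lfloor ns\rfloor)$ differs by a factor $1+o(1)$ from a Riemann sum for \eqref{e:OY}. It converges almost surely to that integral, for all $d$ and $s>0$.

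Consequently each vector in Theorem~\ref{t:main} for model (b) is a limit in law of vectors for model (a), with coordinates multiplied by positive constants. These are HCM for large $n$, when the indices involved are distinct.

By \cite[Theorem~3.1]{oc}, $(\log L(1,s),\ldots,\log L(N,s))$, $s>0$, is a diffusion in $\R^N$ whose generator is $\frac12\Delta$ plus a smooth drift and whose entrance law has a density. Its finite-dimensional distributions are therefore absolutely continuous, and so are the laws of the differences in question. Lemma~\ref{l:limit} settles case (b).

\subsection{The KPZ equation}

Write $Z^N_d$ for the partition functions \eqref{e:OY}. We use two results of Nica \cite[Section~1.2]{nica}.

First, the $\cZ_d(t,x)$ are almost surely positive, and there are deterministic constants $C(N,t,x)>0$ and $c(d,t)>0$ such that, as $N\to\infty$,
\[
 C(N,t,x)^{-d}\,Z^N_d\bigl(\sqrt{tN}+x\bigr)\longrightarrow c(d,t)\,\cZ_d(t,x)
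\]
in the sense of finite-dimensional distributions in $(d,x)\in\N\times\R$. So each vector in Theorem~\ref{t:main} for model (c) is a limit in law of vectors for model (b), with coordinates multiplied by positive constants.

Second, after the addition of constants depending on $d$ and $t$, the curves $\log L(d,\cdot)$ form a KPZ line ensemble in the sense of \cite[Theorem~2.15]{ch}. They thus have the Gibbs property stated there. In particular, the conditional law of the first $D$ curves on a bounded interval, given all the remaining data, is absolutely continuous with respect to the law of $D$ independent Brownian bridges. Choose $D$ and the interval so that $z_0,\ldots,z_k$ lie on these curves and in the interior of the interval. Then $(\log L(z_0),\ldots,\log L(z_k))$ is seen to have an absolutely continuous law.

Lemma~\ref{l:limit} now settles case (c), and Theorem~\ref{t:main} is proved.\qed

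\section{Proofs of Propositions~\ref{p:cons} and~\ref{p:ldp}}\label{s:props}

The kernel $\kappa$ is continuous on $\{|\mathrm{Im}\,y|<\pi\}\times[-\infty,\infty]$ and holomorphic in $y$. For real $y$ and $\xi$, we have $\partial_y\log\kappa(y,\xi)=-\tanh((y-\xi)/2)$, and $\kappa(0,\xi)=1$. Hence, for $y\in\R$ and $\xi\in[-\infty,\infty]$,
\begin{equation}\label{e:kappa}
 |\partial_y\kappa(y,\xi)|\le\kappa(y,\xi),\qquad e^{-|y|}\le\kappa(y,\xi)\le e^{|y|}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{p:cons}]
Every $X$ in the statement is HCM. For a coordinate conditioned on the others, take $\vp$ in \eqref{e:Hk} along the corresponding axis. The remaining cases are contained in Theorems~\ref{t:one} and~\ref{t:main}.

Let $f$ be the density of $X$, so that $\psi(y)=-y-\log f(e^y)$. We have
\[
 \frac{d^2}{dy^2}\log\bigl(e^{\pm y}+e^{\pm\xi}\bigr)=\frac{\kappa(y,\xi)}{2(1+\cosh\xi)}.
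\]
Differentiating (H4) twice therefore gives \eqref{e:psi}. The measure $\sigma$ has masses $b_1$ and $b_2$ at $+\infty$ and $-\infty$, and it is finite by the condition on $\Gamma_1$ and $\Gamma_2$. It is nonzero, since otherwise $\psi$ would be affine and $e^{-\psi}$ would not be integrable. The two inequalities in (i) follow from \eqref{e:kappa}. By \eqref{e:psi}, $\psi$ extends holomorphically to the strip, and $e^{-\psi}$ has no zeros there.

The density of $X^q$ is $|q|^{-1}r^{1/q-1}f(r^{1/q})$, which is HCM for $|q|\ge1$ by (H1). Now (H3) gives (ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:ldp}]
Put $\psi_n:=-a_n^{-1}\log p_n$. By the preceding proof, $\psi_n$ is convex and satisfies \eqref{e:psi} with a finite measure $\sigma_n$. Choose $c\in\R$ and $\delta>0$ such that $I$ is finite on $(c-3\delta,c+3\delta)$. We first show that $\psi_n$ is bounded on $[c-\delta,c+\delta]$, uniformly in large $n$.

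Apply the large deviation lower bound to $(c-3\delta,c-2\delta)$ and $(c+2\delta,c+3\delta)$. It yields a constant $C$ such that, for large $n$, each of these intervals contains a point where $\psi_n\le C$. By convexity, $\psi_n\le C$ on $[c-2\delta,c+2\delta]$. Since $\int p_n=1$, for large $n$ there is also a point $y_n\in[c-\delta/2,c+\delta/2]$ with $\psi_n(y_n)\ge-1$. Hence, for $|y-c|\le\delta$,
\[
 \psi_n(y)\ge2\psi_n(y_n)-\psi_n(2y_n-y)\ge-2-C.
\]

It follows by convexity that $\psi_n(c)$ and $\psi_n'(c)$ are bounded. By \eqref{e:psi} and \eqref{e:kappa},
\[
 \psi_n(c+\delta)+\psi_n(c-\delta)-2\psi_n(c)\ge\delta^2e^{-|c|-\delta}\,\sigma_n([-\infty,\infty]),
\]
so the masses of the $\sigma_n$ are bounded as well. Therefore every subsequence of $(\psi_n)$ has a further subsequence that converges locally uniformly on the strip $|\mathrm{Im}\,y|<\pi$ to a holomorphic function $\psi$. Along it, for $y\in\R$ and $\ve>0$,
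\[
 -a_n^{-1}\log\pr\bigl(|\log X_n-y|<\ve\bigr)\longrightarrow\min_{[y-\ve,y+\ve]}\psi.
\]
Let $\ve\to0$. The large deviation bounds and the lower semicontinuity of $I$ give $\psi(y)=I(y)$. So the whole sequence converges locally uniformly on the strip to a holomorphic extension of $I$, and the assertions follow.
\end{proof}

\section{A further discussion}\label{s:further}

We first show that Theorem~\ref{t:one} is sharp in two respects.

The factor $e^r$ cannot be replaced by $e^{cr}$ with $c>1$. Indeed, $\sqrt r\,e^r\Theta(r,t)$ is increasing by \eqref{e:dup}, so $e^{cr}\Theta(r,t)$ grows exponentially. On the other hand, an HCM function $f$ is bounded by a constant times a power of $r$, because $\log f(e^y)$ is concave.

Also, $(A^{(\mu)}_t)^q$ is not HCM when $0<|q|<1$. By \eqref{e:yor}, $\Theta(r,t)=O(re^{-r})$, so the integral in \eqref{e:Alaw} has a finite positive limit as $v\to0$. Write the density of $q\log A^{(\mu)}_t$ as $e^{-\psi}$. Then $\psi(y)$ is asymptotic to $\frac12e^{|y|/|q|}$ at one end of the real line. The HCM property would force $\psi(y)=O(e^{|y|})$, by \eqref{e:psi} and \eqref{e:kappa}.

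Next we show that Theorem~\ref{t:main} does not follow from the HCM property of the weights. Let $w_{ij}=e^{\sqrt\ve\,G_{ij}}$ with independent standard Gaussian variables $G_{ij}$, and consider the $2\times2$ partition function
\[
 X_\ve:=w_{11}w_{22}(w_{12}+w_{21}).
\]
The weights are HCM, and $X_\ve$ is a GGC by \cite{bon15}.

\begin{prop}
For all sufficiently small $\ve>0$, the variable $X_\ve$ is not HCM.
\end{prop}

\begin{proof}
Write $\log w_{12}=a+b$, $\log w_{21}=a-b$ and $\log(w_{11}w_{22})=c$. Then $(a,b,c)$ satisfies a large deviation principle with speed $1/\ve$ and rate function $a^2+b^2+c^2/4$. Moreover, $\log(X_\ve/2)=a+c+\log\cosh b$. By the contraction principle, $\log(X_\ve/2)$ has the finite rate function
\[
 I(y)=\min_{b\in\R}\left\{\frac{(y-\log\cosh b)^2}5+b^2\right\}.
\]
Since $0\le2\log\cosh b\le b^2$, the expression in braces is at least
\[
 \frac{y^2}5+2\Bigl(1-\frac y5\Bigr)\log\cosh b,
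\]
so $I(y)=y^2/5$ for $y\le5$. As $b\to0$, the same expression equals $y^2/5+(1-y/5)b^2+O(b^4)$, so $I(y)<y^2/5$ for $y>5$. Thus $I$ is not real analytic. By Proposition~\ref{p:ldp}, $X_\ve$ cannot be HCM along any sequence $\ve\to0$.
\end{proof}

With inverse gamma weights, the same partition function is HCM for all values of the parameters, by Theorem~\ref{t:main}. We have not identified the measure $\sigma$ in \eqref{e:psi} for the KPZ equation, and we leave open which other initial data lead to HCM laws.

\end{document}
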